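\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{definition}[proposition]{Definition}
\newtheorem*{problem}{Problem}
\newtheorem*{thmAone}{Theorem A.1}
\newtheorem*{thmAtwo}{Theorem A.2}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmBone}{Theorem B.1}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmD}{Theorem D}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Hc}{\mathcal H}
\newcommand{\Oc}{\mathcal O}
\newcommand{\Ec}{\mathcal E}
\newcommand{\Cc}{\mathcal C}
\newcommand{\Dc}{\mathcal D}
\newcommand{\Jsep}{\mathcal J_{\mathrm{sep}}}
\newcommand{\Jemp}{\mathcal J_{\emptyset}}
\newcommand{\tr}{^{\intercal}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\re}{\operatorname{Re}}
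\newcommand{\im}{\operatorname{Im}}
\newcommand{\diag}{\operatorname{diag}}

\title[Comessatti's criterion in arbitrary genus]{Comessatti's determinant criterion for real Riemann surfaces of arbitrary genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend to every genus $g\ge2$ Comessatti's determinant criterion for the critical case of the classification of real Riemann surfaces (Theorem B). If $g$ is even, a surface with real period matrix $\tau$ has real points when $\det(2\im\tau)<1$ and has none when $\det(2\im\tau)>1$; equality never occurs. If $g$ is odd, the same holds for the least determinant of $2\im\tau$ on an explicit family of sublattices. Both bounds are sharp, and in odd genus no semialgebraic criterion exists (Theorem C). As an application, we prove a strict form of Giavedoni's theorem on the signs of theta constants. The main tools are a new inequality for sums of minors and the Borchardt mean (Theorems A.1 and A.2).
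\end{abstract}

\maketitle

\section{Introduction}

\subsection{Formulation of the problem in terms of real Riemann surfaces}

A \emph{real Riemann surface} $(\Gamma,\sigma)$ consists of a compact Riemann surface and an anti-holomorphic involution of it. The fixed points of $\sigma$ are the \emph{real points}. They form $k$ disjoint circles, the \emph{ovals}. The \emph{topological type} is $(g,k,\delta)$, where $g$ is the genus, $\delta=1$ if the ovals disconnect $\Gamma$, and $\delta=0$ otherwise. We always assume $g\ge2$ and write $g_0=\lfloor g/2\rfloor$.

We recall some classical facts, in the terminology of \cite{Gia}; see also \cite{Com,SS}. There is a canonical basis $a_1,\dots,a_g,b_1,\dots,b_g$ of $H_1(\Gamma,\Z)$ with
\begin{equation}\label{reflection}
\sigma_\star a_j=a_j,\qquad \sigma_\star b_j=-b_j+\sum_l M_{jl}a_l ,
\end{equation}
where the \emph{reflection matrix} $M$ is integral and symmetric. Let $\omega_1,\dots,\omega_g$ be the holomorphic differentials with $\int_{a_j}\omega_l=\delta_{jl}$. The period matrix $\tau_{jl}=\int_{b_j}\omega_l$ has real part $M/2$.

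Let $\lambda$ be the rank of $M$ modulo $2$. Put $\varepsilon=1$ if the diagonal of $M$ is even and $\varepsilon=0$ otherwise. Then $(\lambda,\varepsilon)$ equals $(g+1-k,\delta)$ if $k>0$ and $(2g_0,1)$ if $k=0$. Hence $M$ determines the topological type except when $(\lambda,\varepsilon)=(2g_0,1)$. In this \emph{critical case} there are two possibilities: the \emph{separated} type $(g,g+1-2g_0,1)$, and the type $(g,0,0)$ without real points.

In the critical case the basis can be chosen so that
\begin{equation}\label{standard}
M=\begin{cases}M_0& g\text{ even},\\ \diag(M_0,0)& g\text{ odd},\end{cases}
\qquad M_0=\begin{bmatrix}0&\Id_{g_0}\\ \Id_{g_0}&0\end{bmatrix}.
\end{equation}
Such a basis and its period matrix are called \emph{real}. From now on $M$ is the matrix \eqref{standard}. Real period matrices belong to the space $\Hc_{g,2g_0,1}$ of all matrices
\begin{equation}\label{tau}
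\tau=\tfrac12(M+iS),\qquad S=2\im\tau\ \text{ symmetric and positive definite}.
\end{equation}
A change of real basis replaces $S$ by $ASA\tr$, where $A\in \mathrm{GL}(g,\Z)$ and $AMA\tr\equiv M \bmod 2$. Every such $A$ occurs.

\begin{problem}
For every $g\ge2$, find an explicit inequality in $S$ which holds strictly for surfaces of type $(g,g+1-2g_0,1)$ and is strictly reversed for surfaces of type $(g,0,0)$. Decide whether it can be taken to be polynomial.
\end{problem}

\subsection{Formulation of the problem in terms of real Jacobians}

Each $\tau\in\Hc_{g,2g_0,1}$ defines a real principally polarized abelian variety (ppav), namely the torus $\C^g/(\Z^g+\tau\Z^g)$ with the involution induced by complex conjugation. For a real period matrix this is the real Jacobian of the surface. Let $\Jsep$ and $\Jemp$ be the subsets of $\Hc_{g,2g_0,1}$ formed by all real period matrices of type $(g,g+1-2g_0,1)$ and $(g,0,0)$ respectively. The problem asks for a wall between $\Jsep$ and $\Jemp$ which meets neither set.

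For even $g$ there is a natural candidate. The points of the torus fixed by conjugation form $\R^g/\Z^g$, and those sent to their opposite form $i\R^g/iS\Z^g$. Thus $\det S$ is the volume of the imaginary locus divided by the volume of the real locus, in any invariant Hermitian metric. We shall prove that, in the critical case, the surface has real points exactly when the real locus is the larger one.

\subsection{Summary of results and methods}

Comessatti \cite{Com} solved the problem for $g=2$ by means of $\det S$; another proof was given by Silhol \cite{Sil}. The determinant also appears in the work of Baldi, Kummer and Plaumann \cite{BKP}, who express the volume of the real locus of a Jacobian through it. The only criterion for all genera known to us is due to Giavedoni \cite{Gia} and uses theta constants.

To state it, write $S[m]=m\tr Sm$ and $q(m)=\frac12m\tr Mm$. For $\tau$ as in \eqref{tau} the theta function is
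\begin{equation}\label{theta}
\Theta(x;\tau)=\sum_{m\in\Z^g}(-1)^{q(m)}e^{-\frac\pi2S[m]+2\pi i\,m\tr x},
\end{equation}
and it is real for $x\in\R^g$. Put $t_\beta(\tau)=\Theta(\beta/2;\tau)$. Let $\beta$ run over $\{0,1\}^g$, with $\beta_g=0$ if $g$ is odd. The numbers $t_\beta(\tau)$ with $q(\beta)$ odd form the family $\Oc(\tau)$, and those with $q(\beta)$ even form $\Ec(\tau)$.

\begin{theorem}[{Giavedoni \cite[Proposition 5.2, Theorem 5.4]{Gia}}]\label{gia}
If $\tau\in\Jsep$, the elements of $\Oc(\tau)$ are negative. If $\tau\in\Jemp$, then $\Theta(x;\tau)\ge0$ for all $x\in\R^g$; in particular the elements of $\Oc(\tau)$ are nonnegative.
\end{theorem}

This test is transcendental, and it is not strict on $\Jemp$. We shall see that in every odd genus the whole family $\Oc(\tau)$ vanishes for some $\tau\in\Jemp$. Our criterion uses the following quantity instead.

\begin{definition}
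For $\tau\in\Hc_{g,2g_0,1}$ put
\begin{equation}\label{defC}
\Cc(\tau)=\begin{cases}\det S& g\text{ even},\\[2pt]
\det S\cdot\min\{S^{-1}[v]: v\in\Z^g,\ v_g\text{ odd}\}& g\text{ odd}.\end{cases}
\end{equation}
If $g$ is odd, take a vector $v$ attaining the minimum, and a matrix $Z$ whose columns form a basis of $v^\perp\cap\Z^g$ and which satisfies $Z\tr MZ\equiv M_0\bmod 2$. If $g$ is even, take $Z=\Id$. We call
\[
\tau^\flat=\tfrac12(M_0+iZ\tr SZ)\in\Hc_{2g_0,2g_0,1}
\]
a \emph{reduction} of $\tau$.
\end{definition}

By Lemma \ref{invariant}, reductions exist, $\Cc(\tau)=\det(2\im\tau^\flat)$, and $\Cc$ is an invariant of the real ppav. For even $g$ one has $\tau^\flat=\tau$.

The first part of the article contains two results which do not involve Jacobians. The first relates the signs of theta constants to the determinant.

\begin{thmAone}[See Theorem \ref{borchardt}]
Let $g$ be even and let $\tau\in\Hc_{g,g,1}$. If all elements of $\Oc(\tau)$ and $\Ec(\tau)$ are nonnegative, then $\det S\ge1$. Equality holds if and only if all elements of $\Oc(\tau)$ vanish.
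\end{thmAone}

The proof uses Borchardt's arithmetic-geometric mean. Its connection with the duplication of theta constants is classical; see for instance \cite{Kie}. The second result is an inequality for minors.

\begin{thmAtwo}[See Lemma \ref{minors} and Theorem \ref{integral}]
For real $2n\times2$ matrices $A_1,\dots,A_r$ one has
\[
\sum_{k_1<\dots<k_n}\bigl|\det(A_{k_1},\dots,A_{k_n})\bigr|\le\det\Bigl(\sum_kA_kA_k\tr\Bigr)^{1/2}.
\]
\end{thmAtwo}

For $n=1$ this is Minkowski's determinant inequality. We know of no reference for general $n$. In the second part of the article we prove the main theorem.

\begin{thmB}[See Section \ref{final}]
Let $\tau\in\Hc_{g,2g_0,1}$ be a real period matrix of a real Riemann surface of genus $g\ge2$, and let $\tau^\flat$ be any reduction of $\tau$.
\begin{enumerate}
\item If the topological type is $(g,g+1-2g_0,1)$, then $\Cc(\tau)<1$. Moreover, all elements of $\Oc(\tau^\flat)$ are negative.
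\item If the topological type is $(g,0,0)$, then $\Cc(\tau)>1$. Moreover, all elements of $\Oc(\tau^\flat)$ are nonnegative and at least one is positive.
\end{enumerate}
\end{thmB}

The inequalities for $\Cc$ are proved without theta functions and independently of Theorem \ref{gia}. In even genus, the statements about $\Oc(\tau^\flat)=\Oc(\tau)$ sharpen that theorem. We do not determine which individual elements of $\Oc(\tau^\flat)$ vanish.

Part (1) rests on the Dirichlet principle. Comparing a bordered surface with a closed surface containing it is a classical device (compare \cite{Shi}), and so is describing the periods of a double by harmonic fields (see for instance \cite{Kor}). The main difficulty is part (2), which follows from a stronger statement. Call an integral $g\times 2n$ matrix $Z$, with $n\ge1$, \emph{admissible} if $\det(Z\tr MZ)$ is odd.

\begin{thmBone}[See Theorem \ref{nonorientable}]
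If $\tau\in\Jemp$, then $\det(Z\tr SZ)>1$ for every admissible matrix $Z$.
\end{thmBone}

Here $Z\tr SZ$ is the Gram matrix of $2n$ harmonic forms on the non-orientable surface $\Gamma/\sigma$. These forms map the $n$-th symmetric power of that surface to a torus with odd degree, and Theorem A.2 bounds the volume of the image. Bounding a volume through the degree of an Abel--Jacobi map is an idea from systolic geometry, due to Gromov; see \cite{BK}.

Theorem B is optimal in three respects.

\begin{thmC}[See Propositions \ref{range}, \ref{semialgebraic} and \ref{conic}]\leavevmode
\begin{enumerate}
\item For every $g\ge2$ one has $\Cc(\Jsep)=(0,1)$ and $\Cc(\Jemp)=(1,\infty)$.
\item If $g$ is odd, no semialgebraic subset of $\Hc_{g,g-1,1}$ contains $\Jsep$ and is disjoint from $\Jemp$.
\item If $g$ is odd, there is $\tau\in\Jemp$ for which all elements of $\Oc(\tau)$ vanish.
\end{enumerate}
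\end{thmC}

So a polynomial criterion exists exactly when $g$ is even, and in odd genus the passage to $\tau^\flat$ is necessary. In odd genus the minimum in \eqref{defC} also has a geometric meaning: on a separated surface it is attained precisely at the homology class of an oval, up to sign (Proposition \ref{oval}).

Combining Theorem B with the facts recalled above gives the following test.

\begin{thmD}
Let $(\Gamma,\sigma)$ be a real Riemann surface of genus $g\ge2$. If $(\lambda,\varepsilon)\ne(2g_0,1)$, it has real points. Otherwise, let $\tau$ be a real period matrix of it. Then $\Cc(\tau)\neq1$, and the surface has real points if and only if $\Cc(\tau)<1$.
\end{thmD}

Since $\Cc$ is continuous, a sufficiently accurate approximation of $\tau$ always decides the question.

\section{Determinants and theta constants of real ppavs}

In this section $\tau=\frac12(M+iS)$ is an arbitrary element of $\Hc_{g,2g_0,1}$.

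\begin{lemma}\label{invariant}
The number $\Cc(\tau)$ is the minimum of $\det(Z\tr SZ)$ over the admissible matrices $Z$ with $2g_0$ columns. It is continuous in $\tau$ and invariant under changes of real basis. Reductions exist, and each satisfies $\det(2\im\tau^\flat)=\Cc(\tau)$.
\end{lemma}

\begin{proof}
If $g$ is even, a square matrix $Z$ is admissible exactly when $\det Z$ is odd, and all claims are clear. Let $g$ be odd.

For a primitive $v\in\Z^g$, let the columns of $Z_v$ be a basis of $v^\perp\cap\Z^g$. Add a last column $w$ with $v\tr w=1$. The resulting matrix $U$ is unimodular, and the last row of $U^{-1}$ is $v\tr$. Cramer's rule for the last diagonal entry of $(U\tr SU)^{-1}$ gives
\[
\det(Z_v\tr SZ_v)=\det S\cdot S^{-1}[v].
\]
Modulo $2$, the form $M$ is alternating and its radical is spanned by the last basis vector. So it is nondegenerate on the hyperplane $v^\perp$ exactly when $v_g$ is odd. That is, $Z_v$ is admissible exactly when $v_g$ is odd.

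Every admissible matrix with $g-1$ columns has the form $Z_vR$, with $R$ integral and with $v_g$ and $\det R$ odd. A vector attaining the minimum in \eqref{defC} is primitive. This proves the first claim.

Invariance follows because $Z\mapsto A\tr Z$ permutes the admissible matrices when $A\in\mathrm{GL}(g,\Z)$ and $AMA\tr\equiv M\bmod2$. Continuity holds because, locally in $S$, only finitely many $v$ can attain the minimum. Finally, a nondegenerate alternating form over $\Z/2\Z$ has a symplectic basis, and $\mathrm{GL}(g-1,\Z)\to\mathrm{GL}(g-1,\Z/2\Z)$ is onto. So $Z_v$ can be chosen with $Z_v\tr MZ_v\equiv M_0\bmod 2$.
\end{proof}

Put $P=\Id$ for even $g$ and $P=\diag(1,\dots,1,2)$ for odd $g$. Define
\begin{equation}\label{dual}
\tau^*=\tfrac12(M+iPS^{-1}P),\qquad \kappa=2^{g/2-g_0}(\det S)^{-1/2}.
\end{equation}

\begin{lemma}\label{poisson}
For $\beta\in\{0,1\}^g$, with $\beta_g=0$ if $g$ is odd, one has
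\[
t_\beta(\tau)=(-1)^{q(\beta)}\kappa\,t_{M\beta}(\tau^*).
\]
\end{lemma}

\begin{proof}
Let $\gamma$ run over the same set as $\beta$. Summing over each pair of coordinates $(\gamma_j,\gamma_{g_0+j})$ gives
\[
(-1)^{q(m)}=2^{-g_0}\sum_\gamma(-1)^{q(\gamma)+\gamma\tr m}.
\]
Insert this into \eqref{theta} and apply Poisson summation. The result is
\[
t_\beta(\tau)=\kappa\sum_\gamma(-1)^{q(\gamma)}\sum_{l\in\Z^g}e^{-\frac\pi2S^{-1}[2l+\beta+\gamma]}.
\]
The vector $2l+\beta+\gamma$ runs once through $P\Z^g$. Writing it as $Pm$, we have $q(\gamma)\equiv q(m)+q(\beta)+m\tr M\beta \bmod 2$. The formula follows.
\end{proof}

Notice that $\beta\mapsto M\beta$ permutes the indices of $\Oc(\tau)$, and also those of $\Ec(\tau)$.

\begin{theorem}[See Theorem A.1]\label{borchardt}
Let $g$ be even and suppose that $t_\beta(\tau)\ge0$ for all $\beta\in\{0,1\}^g$. Then $\det S\ge1$, with equality if and only if all elements of $\Oc(\tau)$ vanish.
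\end{theorem}

\begin{proof}
Indices $\beta,\gamma$ are read in $(\Z/2\Z)^g$. Put
\[
u_\gamma(S)=\sum_m(-1)^{\gamma\tr m}e^{-\pi S[m]}.
\]
These numbers are positive by Poisson summation. For any function $\chi:(\Z/2\Z)^g\to\{\pm1\}$, the numbers $f_\beta=\sum_m\chi(m)(-1)^{\beta\tr m}e^{-\frac\pi2S[m]}$ satisfy
\begin{equation}\label{duplication}
2^{-g}\sum_\beta f_\beta f_{\beta+\gamma}=\sum_{m\equiv m'\bmod2}(-1)^{\gamma\tr m}e^{-\frac\pi2(S[m]+S[m'])}=u_\gamma(S)^2.
\end{equation}
The last step is the substitution $m=l+l'$, $m'=l-l'$.

For a vector $z=(z_\beta)$ with positive entries, define the Borchardt step
\[
\mathfrak B(z)_\gamma=\Bigl(2^{-g}\sum_\beta z_\beta z_{\beta+\gamma}\Bigr)^{1/2}.
\]
It is homogeneous of degree one. If $z\ge z'$ entrywise and $z\ne z'$, then $\mathfrak B(z)>\mathfrak B(z')$ in every entry. For $k\ge0$ put
\[
x^{(k)}_\gamma=u_\gamma(2^kS),\qquad y^{(k)}_\gamma=\kappa\,u_{M\gamma}(2^kS^{-1}),
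\]
where now $\kappa=(\det S)^{-1/2}$. By \eqref{duplication} with $\chi=1$, we have $x^{(k+1)}=\mathfrak B(x^{(k)})$ and $y^{(k+1)}=\mathfrak B(y^{(k)})$. As $k\to\infty$, the entries of $x^{(k)}$ tend to $1$ and those of $y^{(k)}$ tend to $\kappa$.

Next apply \eqref{duplication} with $\chi=(-1)^q$ to $S$ and to $S^{-1}$. Write $t_\beta=t_\beta(\tau)$. By Lemma \ref{poisson},
\begin{equation}\label{difference}
\begin{split}
(x^{(0)}_\gamma)^2-(y^{(0)}_\gamma)^2&=2^{-g}\sum_\beta\bigl(1-(-1)^{q(\beta)+q(\beta+\gamma)}\bigr)t_\beta t_{\beta+\gamma}\\
&=2^{2-g}\sum_{\substack{q(\beta)\text{ odd}\\ q(\beta+\gamma)\text{ even}}}t_\beta t_{\beta+\gamma}.
\end{split}
\end{equation}
If all elements of $\Oc(\tau)$ vanish, then $x^{(0)}=y^{(0)}$, and so $\kappa=1$.

Suppose instead that some element of $\Oc(\tau)$ is positive. We have
\[
\sum_\beta t_\beta=2^g\sum_{m\in2\Z^g}e^{-\frac\pi2S[m]}>0,
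\]
and likewise $\sum_\beta(-1)^{q(\beta)}t_\beta=\kappa\sum_\beta t_\beta(\tau^*)>0$. Adding these shows that some element of $\Ec(\tau)$ is positive too. By \eqref{difference}, $x^{(0)}\ge y^{(0)}$ and $x^{(0)}\ne y^{(0)}$. Therefore $x^{(1)}\ge c\,y^{(1)}$ for some $c>1$. This inequality is preserved by $\mathfrak B$, and in the limit it gives $1\ge c\kappa$. Hence $\det S>1$.
\end{proof}

We end this section with two sufficient conditions for the theta function to be nonnegative. The first uses the standard positivity argument for Gaussian kernels.

\begin{lemma}\label{positive}
Suppose that there is an integral skew-symmetric matrix $\Omega\equiv M\bmod 2$ such that the Hermitian matrix $S+i\Omega$ is positive definite. Then $\Theta(x;\tau)>0$ for all $x\in\R^g$.
\end{lemma}

\begin{proof}
Choose $\epsilon>0$ such that $S'+i\Omega$ is still positive definite, where $S'=S-\epsilon\Id$. Put $\phi(m)=(-1)^{q(m)}e^{-\frac\pi2S'[m]}$. Then
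\[
\phi(m-l)=\phi(m)\phi(l)\exp\bigl(\pi\,m\tr(S'+i\Omega)l\bigr).
\]
By Schur's product theorem this kernel is positive semidefinite. By Bochner's theorem, the function $\sum_m\phi(m)e^{2\pi i m\tr x}$ is therefore nonnegative. Its mean is $1$. The function $\Theta(\cdot\,;\tau)$ is its convolution with the positive function $\sum_me^{-\frac\pi2\epsilon|m|^2+2\pi i m\tr x}$, and so is positive.
\end{proof}

\begin{lemma}\label{marginal}
If $\Theta(\cdot\,;\tau)\ge0$ on $\R^g$, then $\Theta(\cdot\,;\tau^\flat)\ge0$ on $\R^{2g_0}$ for every reduction $\tau^\flat$.
\end{lemma}

\begin{proof}
We may assume that $g$ is odd. Let $v$ and $Z$ define the reduction. Write $Z\tr MZ=M_0+2Y$, and let $y$ be the diagonal of $Y$. Then $q(Zl)\equiv\frac12l\tr M_0l+y\tr l\bmod 2$ for $l\in\Z^{2g_0}$. Integration along $v$ keeps only the terms $m=Zl$ in \eqref{theta}, so
\[
\int_0^1\Theta(x+sv;\tau)\,ds=\Theta(Z\tr x+y/2;\tau^\flat).
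\]
The map $Z\tr:\R^g\to\R^{2g_0}$ is onto, and the claim follows.
\end{proof}

\section{Sums and integrals of minors}

Fix $n\ge1$. For real $2n\times2$ matrices $A_1,\dots,A_r$ define
\[
\Dc(A_1,\dots,A_r)=\det\Bigl(\sum_kA_kA_k\tr\Bigr)^{1/2}-\sum_{k_1<\dots<k_n}\bigl|\det(A_{k_1},\dots,A_{k_n})\bigr| .
\]
For $r=0$ this is zero. The value does not change if the $A_k$ are permuted, or if one of them is multiplied on the right by an orthogonal matrix. If all $A_k$ are multiplied on the left by the same square matrix $R$, it is multiplied by $|\det R|$.

\begin{lemma}[See Theorem A.2]\label{minors}
One has $\Dc(A_1,\dots,A_r)\ge\Dc(A_1,\dots,A_{r-1})\ge0$.
\end{lemma}

\begin{proof}
We use induction on $r$, for all $n$ at once. Only the first inequality needs proof. If $G=\sum_{k\le r}A_kA_k\tr$ is singular, all columns lie in a proper subspace and every term vanishes.

Otherwise, by the invariance properties and the singular value decomposition, we may assume that $G=\Id$ and $A_r=(s_1e_1,s_2e_2)$. Here $e_1,e_2$ are the first two coordinate vectors and $s_1,s_2\ge0$. Then
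\[
\sum_{k<r}A_kA_k\tr=\diag(1-s_1^2,1-s_2^2,1,\dots,1),
\]
so $s_1,s_2\le1$. Let $A_k'$ be $A_k$ with its first two rows deleted. We have $\sum_{k<r}A_k'A_k'{}\tr=\Id_{2n-2}$. The minors which involve $A_r$ therefore contribute
\[
s_1s_2\sum_{k_1<\dots<k_{n-1}<r}\bigl|\det(A'_{k_1},\dots,A'_{k_{n-1}})\bigr|\le s_1s_2 .
\]
This follows from the inductive hypothesis if $n>1$; if $n=1$ the contribution is exactly $s_1s_2$. Hence
\[
\Dc(A_1,\dots,A_r)-\Dc(A_1,\dots,A_{r-1})\ge1-\sqrt{(1-s_1^2)(1-s_2^2)}-s_1s_2 .
\]
The right-hand side is nonnegative by the Cauchy--Schwarz inequality.
\end{proof}

\begin{lemma}\label{strict}
Suppose that $R=(A_1,\dots,A_n)$ is invertible, and that the top $2\times2$ block of $R^{-1}A_{n+1}$ has two distinct singular values. Then $\Dc(A_1,\dots,A_{n+1})>0$.
\end{lemma}

\begin{proof}
We may assume $R=\Id$. Split $A_{n+1}$ into $2\times2$ blocks $X_1,\dots,X_n$. Since $\det(\Id+AA\tr)=\det(\Id+A\tr A)$ for any matrix $A$,
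\[
\Dc=\det\Bigl(\Id_2+\sum_jX_j\tr X_j\Bigr)^{1/2}-1-\sum_j|\det X_j| .
\]
By Minkowski's inequality, $\det^{1/2}$ is superadditive on positive semidefinite $2\times 2$ matrices. So, if $s_1\ne s_2$ are the singular values of $X_1$,
\[
\Dc\ge\sqrt{(1+s_1^2)(1+s_2^2)}-1-s_1s_2>0 .\qedhere
\]
\end{proof}

Now let $N$ be a closed Riemannian surface, not necessarily orientable, with area measure $\mu$. Let $\phi_1,\dots,\phi_{2n}$ be continuous real one-forms on $N$. Let $A(p)$ be the $2n\times2$ matrix whose rows are their components in an orthonormal frame at $p$. For a measurable set $Y\subset N$ put
\[
\Dc(Y)=\det\Bigl(\int_YAA\tr d\mu\Bigr)^{1/2}-\frac1{n!}\int_{Y^n}\bigl|\det(A(p_1),\dots,A(p_n))\bigr|\,d\mu^n .
\]
The integrands do not depend on the frames. We may therefore choose the frames measurably, and continuously near any given finite set of points.

\begin{theorem}\label{integral}
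One has $\Dc(N)\ge\Dc(Y)\ge0$ for every measurable $Y$. If $\Dc(A(p_1),\dots,A(p_r))>0$ for some distinct points $p_1,\dots,p_r$, then $\Dc(N)>0$.
\end{theorem}

\begin{proof}
First replace $A$ by a function with constant values $A_k$ on the pieces $E_k$ of a finite measurable partition of $N$, such that $Y$ is a union of pieces. A determinant with a repeated block vanishes. So $\Dc(Y)$ is the value of $\Dc$ on the matrices $\mu(E_k)^{1/2}A_k$ with $E_k\subset Y$, and similarly for $\Dc(N)$. Lemma \ref{minors} gives the two inequalities in this case. They extend to $A$ by uniform approximation.

For the last claim, let $Y_\epsilon$ be the union of small discs of area $\epsilon$ centred at the $p_k$. As $\epsilon\to0$,
\[
\epsilon^{-n}\Dc(Y_\epsilon)\longrightarrow\Dc(A(p_1),\dots,A(p_r))>0 .
\]
Hence $\Dc(N)\ge\Dc(Y_\epsilon)>0$ for small $\epsilon$.
\end{proof}

\section{Harmonic forms on real Riemann surfaces}

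Let $(\Gamma,\sigma)$ be in the critical case, with a real basis and period matrix $\tau=\frac12(M+iS)$. We fix a $\sigma$-invariant conformal metric. The $L^2$ norm of a one-form on $Y\subset\Gamma$ is written $\|\cdot\|_Y$; it does not depend on this metric.

Comparing $a$-periods gives $\sigma^*\omega_j=\overline{\omega_j}$. For $m\in\R^g$ put
\[
\omega_m=\sum_jm_j\omega_j,\qquad\alpha_m=2\re\omega_m .
\]
The form $\alpha_m$ is harmonic and $\sigma$-invariant. By the definition of $\tau$ and Riemann's bilinear relations,
\begin{equation}\label{periods}
\int_{a_j}\alpha_m=2m_j,\qquad\int_{b_j}\alpha_m=(Mm)_j,\qquad\|\alpha_m\|_\Gamma^2=2S[m].
\end{equation}

By \eqref{reflection}, the invariant homology classes are the combinations of the $a_j$. Also, an invariant cohomology class with real coefficients is determined by its $a$-periods. Let $\gamma$ be a path which is closed or joins a point $p$ to $\sigma p$. Then $\gamma+\sigma\gamma$ is an invariant cycle, and
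\begin{equation}\label{integrality}
[\gamma+\sigma\gamma]=\sum_jl_ja_j\ \text{ with } l\in\Z^g,\qquad\int_\gamma\alpha_m=m\tr l .
\end{equation}

\subsection{Surfaces of separated type}

Assume $\tau\in\Jsep$. Then $\Gamma=\Sigma\cup\sigma\Sigma$, where $\Sigma$ is a compact surface of genus $g_0$ bounded by the ovals. There is one oval if $g$ is even, and there are two if $g$ is odd. Write the class of an oriented oval as $\sum v_ja_j$, and put $L=v^\perp\cap\Z^g$. If $g$ is even, then $v=0$ and $L=\Z^g$.

\begin{proposition}\label{oval}
If $g$ is odd, then $v$ is primitive, $v_g$ is odd, and $\pm v$ are the only vectors attaining the minimum in \eqref{defC}.
\end{proposition}

\begin{proof}
Let $\gamma$ be an arc in $\Sigma$ from the first oval to the second. Write the class of the cycle $d=\gamma-\sigma\gamma$ as $\sum(x_ja_j+y_jb_j)$. From $\sigma_\star d=-d$ we get $My=-2x$, so $y_1,\dots,y_{g-1}$ are even. The cycle $d$ crosses each oval once, so $v\tr y=\pm1$. Hence $v$ is primitive, and $v_g$ and $y_g$ are odd.

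For $w\in\Z^g$ put $\eta_w=\im\omega_{2S^{-1}w}$. This harmonic form has zero $a$-periods and has $b$-periods $w_j$. Its period on any cycle is therefore the intersection number of $\sum w_ja_j$ with that cycle. Moreover,
\[
\sigma^*\eta_w=-\eta_w,\qquad\|\eta_w\|_\Sigma^2=S^{-1}[w].
\]
In particular $\eta_w$ restricts to zero on the ovals, and $\int_\gamma\eta_w=\frac12\int_d\eta_w=\frac12w\tr y$.

If $w_g$ is odd, it follows that $\eta_w=df_w$ for a map $f_w:\Sigma\to\R/\Z$ equal to $0$ on the first oval and to $\frac12$ on the second. For $w=v$, all periods on $\Sigma$ vanish, because cycles in $\Sigma$ can be pushed off the ovals. So $\eta_v=\pm dh$, where $h$ is the real harmonic function on $\Sigma$ with boundary values $0$ and $\frac12$.

Let $h_w$ be the distance from $f_w$ to $0$ in $\R/\Z$. It is a Lipschitz function with the same boundary values as $h$, and $dh_w=\pm\eta_w$ almost everywhere. The Dirichlet principle gives
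\[
S^{-1}[w]=\|dh_w\|_\Sigma^2\ge\|dh\|^2_\Sigma=S^{-1}[v].
\]
Equality forces $h_w=h$. Then $\eta_w=\pm\eta_v$ on an open set, hence everywhere, and $w=\pm v$.
\end{proof}

Thus, for either parity of $g$, the matrix $Z$ of any reduction $\tau^\flat$ is a basis of $L$. Put $S^\flat=Z\tr SZ$. Let $\widehat\Sigma$ be any closed Riemann surface obtained from $\Sigma$ by gluing a disc to each oval.

\begin{proposition}\label{separated}
The map $\rho:m\mapsto[\alpha_m|_\Sigma]$ identifies $L$ with $H^1(\widehat\Sigma,\Z)$. In the basis $Z$, let $\Omega$ be the matrix of the cup product of $\widehat\Sigma$, and let $\widehat S$ be the Gram matrix of the harmonic representatives on $\widehat\Sigma$. Then
\[
S^\flat<\widehat S,\qquad\det\widehat S=1,\qquad\widehat S^{-1}+i\Omega^{-1}\ge0,\qquad\Omega\equiv M_0\bmod2 .
\]
\end{proposition}

\begin{proof}
For $m\in L$, the form $\alpha_m$ has integral periods on $\Sigma$ by \eqref{integrality}, and its periods on the ovals vanish. So its class extends uniquely to $\widehat\Sigma$, and $\rho$ is well defined.

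Conversely, represent a class in $H^1(\widehat\Sigma,\Z)$ by $\xi=df$, where $f:\widehat\Sigma\to\R/\Z$ is smooth and vanishes near the discs. Extend $\xi|_\Sigma$ by zero to $\Gamma$. The extension has integral periods. Its $a$-periods form a vector $m\in L$, since it vanishes on the ovals. The invariant form $\xi+\sigma^*\xi$ has $a$-periods $2m$, so it is cohomologous to $\alpha_m$. Restricting to $\Sigma$ gives $\rho(m)=[\xi]$. Thus $\rho$ is onto. Both lattices have rank $2g_0$, so $\rho$ is an isomorphism.

With $\xi$ and $m$ as above and $m'\in L$, the bilinear relations and \eqref{periods} give
\[
\rho(m)\cup\rho(m')=\int_\Gamma\xi\wedge\alpha_{m'}=m\tr Mm'-2\sum_jm_j'\int_{b_j}\xi .
\]
Hence $\Omega\equiv Z\tr MZ\equiv M_0\bmod2$.

Let $0\ne m\in L\otimes\R$, and let $\widehat\alpha$ be the harmonic form on $\widehat\Sigma$ in the class $\rho(m)$. Since $\alpha_m$ is $\sigma$-invariant, its normal component vanishes on $\partial\Sigma$. It is therefore orthogonal to all exact forms on $\Sigma$, and
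\begin{equation}\label{energy}
S[m]=\|\alpha_m\|^2_\Sigma\le\|\widehat\alpha\|^2_\Sigma<\|\widehat\alpha\|^2_{\widehat\Sigma}.
\end{equation}
This proves $S^\flat<\widehat S$.

Finally, $\det\Omega=1$ by Poincar\'e duality. The matrix $\Omega^{-1}\widehat S$ represents the Hodge star, so its square is $-\Id$. This gives $\det\widehat S=1$. It also shows that the skew-symmetric matrix $K=\widehat S^{1/2}\Omega^{-1}\widehat S^{1/2}$ satisfies $K^2=-\Id$. So $\Id+iK\ge0$, which is the remaining claim.
\end{proof}

\subsection{Surfaces without real points}

Assume $\tau\in\Jemp$, and let $\pi:\Gamma\to N=\Gamma/\sigma$ be the projection onto the closed non-orientable quotient. The forms $\alpha_m$ descend to $N$, and $\|\alpha_m\|_N^2=S[m]$. For $m\in\Z^g$ they have integral periods on $N$, by \eqref{integrality}.

\begin{lemma}\label{cup}
For $m,m'\in\Z^g$, the cup product of $[\alpha_m]$ and $[\alpha_{m'}]$ in $H^2(N,\Z/2\Z)=\Z/2\Z$ equals $m\tr Mm'$.
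\end{lemma}

\begin{proof}
Let $c$ be a loop in $N$ in general position, and let $\gamma$ be a lift of it. By \eqref{integrality}, $\int_c\alpha_{e_j}$ is the intersection number of $\gamma+\sigma\gamma$ with $b_j$. The crossings of these two cycles correspond bijectively to the crossings of $c$ with $\pi(b_j)$. So, modulo $2$, the class $[\alpha_{e_j}]$ is Poincar\'e dual to $\pi_\star b_j$. Its cup product with $[\alpha_{e_l}]$ is then $\int_{b_j}\alpha_{e_l}=M_{jl}$.
\end{proof}

\begin{lemma}\label{degree}
Let $f_1,\dots,f_{2n}:N\to\R/\Z$ be smooth maps, and put $f=(f_1,\dots,f_{2n})$. Suppose that the matrix of cup products of the classes $[df_j]$ is invertible modulo $2$. Then the map
\[
F:N^n\to(\R/\Z)^{2n},\qquad F(p_1,\dots,p_n)=f(p_1)+\dots+f(p_n),
\]
is onto.
\end{lemma}

\begin{proof}
The map $F$ factors through the symmetric power $\mathrm{Sym}^nN$. This is a closed connected topological manifold of dimension $2n$, because $\mathrm{Sym}^k\C\cong\C^k$. It suffices to show that the induced map has degree $1$ modulo $2$. This degree depends only on the homotopy classes of the $f_j$.

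After adding generic constants to the $f_j$, the curves $c_j=f_j^{-1}(\frac12)$ are regular level sets, they meet pairwise transversally, and no three have a common point. Compose each $f_j$ with a degree one map of the circle which is the identity near $\frac12$, takes the value $\frac12$ nowhere else, and is zero outside a short interval. We may then assume that $f_j$ vanishes outside a thin closed strip around $c_j$, and that no three strips meet.

Suppose $F(p_1,\dots,p_n)=(\frac12,\dots,\frac12)$. Each of the $2n$ strips contains some $p_i$, while each $p_i$ lies in at most two strips. So each $p_i$ lies in exactly two strips, and each strip contains exactly one $p_i$. It follows that each $p_i$ is a crossing of two curves $c_j,c_l$, and that the pairs $\{j,l\}$ form a perfect matching of $\{1,\dots,2n\}$. Conversely, every such configuration is a solution, and $F$ is a local diffeomorphism there.

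The number of solutions in $\mathrm{Sym}^nN$ is therefore
\[
\sum_{\text{matchings}}\ \prod_{\{j,l\}}\#(c_j\cap c_l).
\]
The matrix of cup products is alternating, since each class is pulled back from a circle. Modulo $2$, the sum above is its Pfaffian, which is $1$.
\end{proof}

\begin{theorem}[See Theorem B.1]\label{nonorientable}
For every admissible $g\times2n$ matrix $Z$ one has $\det(Z\tr SZ)>1$.
\end{theorem}

\begin{proof}
Let $z_1,\dots,z_{2n}$ be the columns of $Z$. Write $\alpha_{z_j}=df_j$ with $f_j:N\to\R/\Z$. Let $A(p)$ and $\Dc(N)$ be defined by these forms, as in Theorem \ref{integral}. Then $\int_NAA\tr d\mu=Z\tr SZ$.

By Lemmas \ref{cup} and \ref{degree}, the map $F$ is onto. The tuples with a repeated point form a null set, and so does their image. Since $F$ is symmetric, almost every point of the torus has at least $n!$ preimages. The absolute Jacobian of $F$ is $|\det(A(p_1),\dots,A(p_n))|$. The area formula now gives
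\begin{equation}\label{area}
1\le\frac1{n!}\int_{N^n}\bigl|\det(A(p_1),\dots,A(p_n))\bigr|\,d\mu^n=\det(Z\tr SZ)^{1/2}-\Dc(N).
\end{equation}
It remains to prove that $\Dc(N)>0$.

By \eqref{area}, there are points $p_1,\dots,p_n$, necessarily distinct, for which $R=(A(p_1),\dots,A(p_n))$ is invertible. The first two rows of $R^{-1}A(p)$ are the components of $\alpha_m$ and $\alpha_{m'}$, for two linearly independent vectors $m,m'\in\R^g$ which do not depend on $p$.

Suppose that the $2\times2$ matrix formed by these rows has equal singular values for every $p\ne p_1,\dots,p_n$. Then $\alpha_m$ and $\alpha_{m'}$ are orthogonal and of equal length at all these points. This means that $\omega_m=\pm i\omega_{m'}$ at each of their preimages in $\Gamma$. By holomorphy, one of the differentials $\omega_m\pm i\omega_{m'}$ vanishes identically. Its $a$-periods $m\pm im'$ are not zero, which is a contradiction.

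So there is a point $p$ at which the singular values differ. Lemma \ref{strict} gives $\Dc(A(p_1),\dots,A(p_n),A(p))>0$, and Theorem \ref{integral} gives $\Dc(N)>0$.
\end{proof}

\section{Proof of the main theorem and of its optimality}\label{final}

\begin{proof}[Proof of Theorem B]
Let $\tau\in\Jsep$. By Lemma \ref{invariant} and Proposition \ref{separated},
\[
\Cc(\tau)=\det S^\flat<\det\widehat S=1 .
\]
The same proposition shows that $(S^\flat)^{-1}+i\Omega^{-1}$ is positive definite. The matrix $\Omega^{-1}$ is integral, skew-symmetric and congruent to $M_0$ modulo $2$. By Lemma \ref{positive}, $\Theta(\cdot\,;(\tau^\flat)^*)$ is positive on $\R^{2g_0}$. By Lemma \ref{poisson}, all elements of $\Oc(\tau^\flat)$ are negative.

Let $\tau\in\Jemp$. Lemma \ref{invariant} and Theorem \ref{nonorientable} give
\[
\Cc(\tau)=\det(2\im\tau^\flat)>1 .
\]
By Theorem \ref{gia} and Lemma \ref{marginal}, all elements of $\Oc(\tau^\flat)$ and $\Ec(\tau^\flat)$ are nonnegative. The equality case of Theorem \ref{borchardt} shows that the elements of $\Oc(\tau^\flat)$ do not all vanish.
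\end{proof}

We turn to Theorem C. Let $W$ be the intersection of the closures of $\Jsep$ and $\Jemp$ in $\Hc_{g,2g_0,1}$.

\begin{lemma}\label{wall}
The set $W$ is nonempty. If $g$ is odd, $\det S$ takes every positive value on $W$.
\end{lemma}

\begin{proof}
If $g$ is even, let $E$ be the Riemann sphere, with the involutions $\sigma_+(z)=\bar z$ and $\sigma_-(z)=-1/\bar z$. If $g$ is odd, let $E=\C/(\Z+is\Z)$ with $s>0$, and with $\sigma_+(z)=\bar z$ and $\sigma_-(z)=\bar z+\frac12$.

Fix a Riemann surface $X$ of genus $g_0$, and choose one of the two signs. Attach $X$ to $E$ at a non-real point $p$, and attach the conjugate surface $\overline X$ at $\sigma_\pm p$. Open the two nodes symmetrically. This gives real Riemann surfaces of type $(g,g+1-2g_0,1)$ for $\sigma_+$, and of type $(g,0,0)$ for $\sigma_-$.

Let $c_j,d_j$, for $1\le j\le g_0$, be a canonical basis of $H_1(X,\Z)$. Put
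\[
a_j=c_j+\sigma c_j,\qquad a_{g_0+j}=d_j+\sigma d_j,\qquad b_j=d_j,\qquad b_{g_0+j}=\sigma c_j .
\]
If $g$ is odd, let $a_g,b_g$ be the cycles of $E$ given by $1$ and $is$. For both signs this basis is canonical and satisfies \eqref{reflection} with the matrix \eqref{standard}.

As the separating nodes close up, the period matrix tends to that of the product of the Jacobians of the components \cite[Chapter III]{Fay}. This limit is the same for both signs, so it lies in $W$. For odd $g$ it has the form $\diag(\tau_X,is)$, with $\tau_X$ independent of $s$. The second claim follows by varying $s$.
\end{proof}

\begin{proposition}\label{range}
One has $\Cc(\Jsep)=(0,1)$ and $\Cc(\Jemp)=(1,\infty)$.
\end{proposition}

\begin{proof}
The moduli space of real Riemann surfaces of a given topological type is connected \cite{SS}, and $\Cc$ is a continuous function on it. So both images are intervals. By Theorem B and continuity, $\Cc=1$ on $W$. Hence both intervals have $1$ as an endpoint.

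To obtain small values, fix a closed surface $\widehat\Sigma$ of genus $g_0$. Cut it along a graph into $g+1-2g_0$ simply connected domains, and exhaust each domain by discs with analytic boundary. The complement $\Sigma$ of these discs has area tending to zero, and its double has type $(g,g+1-2g_0,1)$. The first inequality in \eqref{energy} shows that $\Cc\to0$.

To obtain large values, remove from the sphere $g+1$ discs of radius $\epsilon$ with fixed centres, and identify opposite points on each boundary circle. The resulting surface $N$ is the quotient of a real Riemann surface of type $(g,0,0)$. The circles $c_j$ are surrounded by disjoint annuli of modulus $R$, where $R\to\infty$ as $\epsilon\to0$. The Cauchy--Schwarz inequality on these annuli gives
\[
S[m]\ge R\sum_j\Bigl(\int_{c_j}\alpha_m\Bigr)^2 .
\]
The $c_j$ span $H_1(N,\R)$. So the sum is a positive definite quadratic form in $m$ with an integral matrix. It follows that $\det(Z\tr SZ)\ge R^{2g_0}$ for every admissible $Z$ with $2g_0$ columns. Hence $\Cc\to\infty$.
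\end{proof}

\begin{proposition}\label{semialgebraic}
If $g$ is odd, no semialgebraic subset of $\Hc_{g,g-1,1}$ contains $\Jsep$ and is disjoint from $\Jemp$.
\end{proposition}

\begin{proof}
The boundary of such a set would contain $W$. So some nonzero polynomial $Q$ in the entries of $S$ would vanish on $W$.

The sets $\Jsep$ and $\Jemp$, and hence $W$, are invariant under $S\mapsto ASA\tr$ for all $A\in\mathrm{SL}(g,\Z)$ with $A\equiv\Id\bmod2$. This group contains the even powers of all integral elementary matrices, so it is Zariski dense in $\mathrm{SL}(g,\R)$. For each matrix $S$ arising from $W$, the polynomial $Q$ therefore vanishes at $ASA\tr$ for all $A\in\mathrm{SL}(g,\R)$. These are all the positive definite matrices with the same determinant as $S$. By Lemma \ref{wall}, $Q$ vanishes on all positive definite matrices, which is impossible.
\end{proof}

\begin{proposition}\label{conic}
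Let $g$ be odd. Let $\Gamma$ be the double cover $w^2=f(x,y,z)$ of the conic $x^2+y^2+z^2=0$, where $f$ is a real form of degree $g+1$ with $2g+2$ distinct zeros on the conic. Let $\sigma$ be complex conjugation. Then $(\Gamma,\sigma)$ has type $(g,0,0)$, and all elements of $\Oc(\tau)$ vanish for every real period matrix $\tau$ of it.
\end{proposition}

\begin{proof}
The surface $\Gamma$ is hyperelliptic of genus $g$; let $\iota$ be its hyperelliptic involution. The conic has no real points, so neither $\sigma$ nor $\sigma'=\iota\sigma$ has a fixed point. Moreover $\sigma'_\star=-\sigma_\star$.

Write a real basis for $\sigma$ as two columns $a,b$, and put
\[
a'=P^{-1}(2b-Ma),\qquad b'=Mb-a .
\]
These classes are integral. Since $M$ is symmetric and $2\Id-M^2=P$, they form a canonical basis. By \eqref{reflection}, $\sigma'_\star a'=a'$. The periods of the $\omega_j$ on $a'$ and $b'$ form the matrices $iP^{-1}S$ and $\frac12(iMS-P)$. So the period matrix in the new basis is
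\[
\tfrac12(iMS-P)(iP^{-1}S)^{-1}=\tfrac12(M+iPS^{-1}P)=\tau^* .
\]
Thus both $\tau$ and $\tau^*$ belong to $\Jemp$. By Theorem \ref{gia}, the elements of $\Oc(\tau)$ and of $\Oc(\tau^*)$ are nonnegative. By Lemma \ref{poisson}, each element of $\Oc(\tau)$ is $-\kappa$ times an element of $\Oc(\tau^*)$. So all of them vanish.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BKP} L. Baldi, M. Kummer and D. Plaumann, \emph{Totally real divisors on curves}, arXiv:2509.07544.

\bibitem{BK} V. Bangert and M. Katz, \emph{An optimal Loewner-type systolic inequality and harmonic one-forms of constant norm}, arXiv:math/0304494.

\bibitem{Com} A. Comessatti, \emph{Sulle variet\`a abeliane reali} I, II, Ann. Mat. Pura Appl. \textbf{2} (1925), 67--106, and \textbf{3} (1926), 27--71.

\bibitem{Fay} J. D. Fay, \emph{Theta functions on Riemann surfaces}, Lecture Notes in Mathematics 352, Springer, 1973.

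\bibitem{Gia} P. Giavedoni, \emph{Classification of real Riemann surfaces and their Jacobians in the critical case}, arXiv:2307.10486.

\bibitem{Kie} J. Kieffer, \emph{Certified Newton schemes for the evaluation of low-genus theta functions}, arXiv:2203.02000.

\bibitem{Kor} D. Korikov, \emph{Determination of period matrix of double of surface with boundary via its DN map}, arXiv:2501.10595.

\bibitem{SS} M. Sepp\"al\"a and R. Silhol, \emph{Moduli spaces for real algebraic curves and real abelian varieties}, Math. Z. \textbf{201} (1989), 151--165.

\bibitem{Shi} M. Shiba, \emph{The moduli of compact continuations of an open Riemann surface of genus one}, Trans. Amer. Math. Soc. \textbf{301} (1987), 299--311.

\bibitem{Sil} R. Silhol, \emph{Compactifications of moduli spaces in real algebraic geometry}, Invent. Math. \textbf{107} (1992), 151--202.

\end{thebibliography}

\end{document}
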